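\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathbb{E}}
\def\Y{\mathcal{Y}}
\def\N{\mathcal{N}}

\begin{document}

\title{BEC-BCS crossover on disordered lattices: a proof of reentrant superfluidity and of repeated superfluid-insulator transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A disordered Fermi gas swept across a narrow Feshbach resonance has been predicted, on perturbative grounds, to undergo three superfluid-insulator transitions. We prove that reentrant superfluidity occurs in the exact ground state of a three-dimensional two-channel lattice model with many orbitals per site. At fixed density and disorder, a gas with $k$ bands can pass through at least $2k+1$ transitions, for any $k\ge1$. The superfluids have off-diagonal long-range order, and pair correlations in the insulators decay at least as a stretched exponential. For one orbital and box disorder, we prove that the insulator persists at coupling $g$ until the atomic localization length reaches an inverse power of $g$, and that the phase boundary can be nonmonotonic in the detuning.
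\end{abstract}

\maketitle

\section{Introduction}

Disorder can destroy a fermionic superfluid by localizing the fermions~\cite{malee} or by localizing the pairs~\cite{fisher}. A Feshbach resonance connects these two routes to a superfluid-insulator transition (SIT). The BCS and BEC ends of the phase boundary have been estimated~\cite{shklovskii}, and weak disorder has been treated throughout the crossover~\cite{orso}. Pairing near the mobility edge has been studied by scaling theory~\cite{fractal} and by mean-field numerics~\cite{fan}. On clean lattices, mean-field theory gives an SIT at commensurate filling~\cite{shen}.

The closest earlier work is that of Gopalakrishnan~\cite{sg}. He pictured the insulator at intermediate detuning as localized atoms coexisting with molecules trapped in rare wells. From a perturbative pairing strength and an approximate criterion for the SIT, he argued that superfluidity is reentrant, with three transitions in one sweep. The stability of the insulator at nonzero coupling and the phase coherence of the superfluids were inputs to that argument. We know of no later work that establishes either.

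Here we prove both, and we obtain reentrance with arbitrarily many transitions (Theorem~\ref{main}). A single band with a unimodal disorder distribution already gives three. Two bands give five, which include the sequence superfluid-insulator-superfluid-insulator of Ref.~\cite{sg}. This theorem uses a large but finite number of orbitals per site. For a single orbital with box disorder, we prove that the intermediate insulator extends toward the mobility edge as the resonance narrows (Theorem~\ref{edge}), and we give an example of a nonmonotonic boundary (Theorem~\ref{lobe}).

Our methods draw on two lines of work. For the insulator we derive an inequality of Simon-Lieb type~\cite{simon} for pairs, and iterate it by multiscale analysis~\cite{msa}. It rests on the exchange inequality of Anari \textit{et al.}~\cite{anari} and on a Lee-Yang property in pair sources; a related property of Hubbard models is proved in Ref.~\cite{rayudu}. For the superfluid we average over unpredictable paths~\cite{bpp,gs}. Resampling world lines along such paths, with detours around bad regions, is the strategy of the recent proof of condensation in the hard-sphere gas~\cite{openai}. We adapt it to a disordered gas containing fermions.

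\section{Model and approach}

We use the two-channel model~\cite{gurarie} on the cube $\Lambda_L=\{-L,\dots,L\}^3$, of radius $L$, with free boundaries. Each site has one molecular mode and $M$ atomic orbitals of energies $e_a$:
\begin{align}\label{H}
H={}&\sum_{x,a,\sigma}(e_a+v_x-\mu)c^\dagger_{xa\sigma}c_{xa\sigma}\nonumber\\
&+\sum_x\big[(2v_x-\nu)n_x+Un_x^2\big]\nonumber\\
&-t\sum_{\langle xy\rangle}\Big(\sum_{a,\sigma}c^\dagger_{xa\sigma}c_{ya\sigma}+\tfrac12b_x^\dagger b_y+\mathrm{h.c.}\Big)\nonumber\\
&-g\sum_{x,a}\big(b_x^\dagger A_{xa}+\mathrm{h.c.}\big).
\end{align}
Here $n_x=b_x^\dagger b_x$, $A_{xa}=c_{xa\downarrow}c_{xa\uparrow}$, and $t,g,U>0$. The molecular chemical potential is $\nu=2\mu-\varepsilon$, where $\varepsilon$ is the detuning. The $v_x$ are independent and bounded, with a common probability density of bounded variation. For $M=1$ this is the lattice model of Ref.~\cite{sg}, except that our molecule feels the potential of both its atoms. The total atom number $N=N_f+2N_b$ is conserved.

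The ground state means the $\beta\to\infty$ limit of the Gibbs state. Its energy per site converges to a nonrandom concave function $f(\mu,\nu)$. The atomic and molecular densities $(n_f,n_b)$ are the subgradients of $-f$, and a sweep at density $n$ follows the points $(\varepsilon,\mu)$ at which $n_f+2n_b=n$. Finite-volume densities converge wherever $f$ is differentiable, and bounds valid near a point pass to all its subgradients.

We call $b_x$ and $A_{xa}$ the \textit{modes} at $x$. For modes $X,Y$ in a cube $B$, let
\[
P_B(X,Y;\tau)=\langle\mathcal{T}\,Y(\tau)X^\dagger(0)\rangle_B
\]
be the imaginary-time pair correlation. It is nonnegative (Appendix~\ref{appA}). Distances are in the maximum norm.

The gas is an \textit{insulator} if, for each $\delta>0$ and all large $L$, with probability at least $1-L^{-10}$,
\beq\label{ins}
\sup_\tau P_{\Lambda_L}(X,Y;\tau)\le e^{-\sqrt L}
\eeq
for all modes in $\Lambda_{L/10}$ at distance at least $\delta L$. It is a \textit{superfluid} if
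\beq\label{sf}
\liminf_{L\to\infty}\ \min_{x,y\in\Lambda_{L/10}}\E\langle b_x^\dagger b_y\rangle>0,
\eeq
where $\E$ is the disorder average. The two properties exclude each other, because $P=O(L^3)$ always.

We first give a local sufficient condition for each phase. We then control the equation of state well enough to show that a sweep meets these conditions alternately. All couplings are held fixed as $L\to\infty$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Limiting cases}

The three propositions of this section are proved in the Appendices.

\textit{Localized limit.} Let $K\ge2$ be an upper bound for $M$, $t$, $g$, $1/U$, $\nu-2v_x$, and the total variation of the disorder density. The \textit{charge gap} of a cube is the difference between the two smallest of the ground energies of its $N$-sectors. For a cube $B$ of radius $\ell$, put
\beq
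\Y(B)=\max_{X,Y}\int d\tau\,(1+\tau^2)P_B(X,Y;\tau),
\eeq
with $X$ at the center and $Y$ on the surface. Call $B$ \textit{good} if its charge gap is positive and $\Y(B)\le e^{-\sqrt\ell}$. Below, $\ell$ exceeds a sufficiently large absolute constant, and $\ln K\le\ell^{1/4}$.

\begin{proposition}\label{crit}
If, for one such $\ell$, a cube is good with probability at least $1-\ell^{-20}$, then the gas is an insulator.
\end{proposition}

Nothing is assumed about the remaining cubes, which may hold nearly all the molecules. At weak coupling, goodness follows from one-particle information.

\begin{proposition}\label{weak}
Let $\exp(-\ell^{1/4})\le\gamma\le1$. Suppose that at $g=U=0$ all atomic levels of $B$ are at least $\gamma$ away from $\mu$, all molecular levels are at least $\gamma$ above $\nu$, and the one-particle propagators of both channels obey
\beq\label{G}
|G(x,y;\tau)|\le\exp\big(\ell^{1/8}-\ell^{-1/8}|x-y|\big).
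\eeq
If $g\sqrt M$ and $U$ are at most $\gamma\ell^{-4}$, then $B$ is good.
\end{proposition}

\textit{Dense limit.} Let $H_x$ be the Hamiltonian of site $x$ at $t=0$, and let $E_x=2\sum_a\min(0,e_a+v_x-\mu)$ be its lowest energy without molecules. Given $D>0$, call $x$ \textit{active} if
\beq\label{active}
\min\operatorname{spec}H_x\le E_x-12tM-D.
\eeq

\begin{proposition}\label{dense}
Consider models indexed by $Q\to\infty$, with $t=Q^{o(1)}$, $U=Q^{-1+o(1)}$, $gM\le\sqrt Q$, and $|2v_x-\nu|\le C$. Suppose that a site is active with probability $1-o(1)$, for some $D=Q^{1-o(1)}$. Then the gas is a superfluid for all large $Q$.
\end{proposition}

To test Eq.~(\ref{active}), suppose that $m'$ of the levels $e_a+v_x$ lie within $\Delta'$ of $\mu$. Put each of them in the state $(|0\rangle+|{\uparrow\downarrow}\rangle)/\sqrt2$, put the other orbitals in their lowest states, and give the molecules a coherent amplitude $z>0$. This shows that
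\begin{align}\label{trial}
\min\operatorname{spec}H_x-E_x\le{}&m'\Delta'-gm'z\nonumber\\
&+(2v_x-\nu)z^2+U(z^4+z^2).
\end{align}

\section{Case of narrow bands with disorder tails}

Fix $k\ge1$. Take $m$ orbitals at each of the energies $1,\dots,k$, so that $M=km$. The large parameter $m$ plays the role of the flavor number in large-$N$ theories~\cite{largeN}, but it stays finite. Define
\[
\ell=\lceil(\ln M)^5\rceil,\qquad p=\ell^{-24},\qquad\lambda=p^{10},
\]
and choose
\beq\label{par}
t=\lambda^3,\qquad g=\frac{\lambda}{\sqrt M},\qquad U=\frac{p}{4M-3pm/2}.
\eeq
With probability $1-p$ a site is \textit{typical}, and $v_x$ is uniform on $[-t,t]$. Otherwise $v_x$ is uniform on $[-1,1]$. The disorder is thus bounded, symmetric and unimodal. We fix any density with
\beq\label{window}
|n-2M+pm/2|\le pm/8,
\eeq
which places the free Fermi energy in the upper tail of the top band.

\begin{theorem}\label{main}
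For every $k\ge1$ and all sufficiently large $m$, a sweep of $\varepsilon$ from $+\infty$ to $-\infty$ at density $n$ meets $k+1$ insulators (I) and $k+1$ superfluids (S), in the order I, S, I, S, \dots, I, S.
\end{theorem}

The rest of this section is the proof.

\subsection{Decoupled limit and equation of state}

At $t=g=0$, with $n_x$ treated as continuous, the energy per site is $f_0=\E[E_x-(\nu-2v_x)_+^2/4U]$. Its densities are
\beq
n_f^0(\mu)=2m\sum_{j=1}^k\Pr(j+v<\mu),\quad n_b^0(\nu)=\frac{\E(\nu-2v)_+}{2U}.
\eeq
We need the following values:
\begin{align}\label{values}
&n_f^0(-1)=0,\qquad n_f^0(\tfrac12)=\tfrac12pm,\nonumber\\
&n_f^0(k+\tfrac14)=2M-\tfrac34pm,\nonumber\\
&n_f^0(k+\tfrac34)=2M-\tfrac14pm,\nonumber\\
&2n_b^0(\pm p^3)=2M-\tfrac34pm+O(p^2M),\nonumber\\
&n_b^0(-2)=0,\qquad n_b^0(1)\ge M/p.
\end{align}

Now restore $t$ and $g$, and let $\nu\le2$. Comparison with a product state without molecules gives
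\[
Un_b^2-5n_b-2gM\sqrt{n_b}-6tM\le0,
\]
so $n_b\le C/U$. The hopping and conversion energies per site are then at most $6tM+3tn_b+2gM\sqrt{n_b}\le Cp^9M$ in magnitude. A product of number states has energy per site at most $f_0+U$. Hence $|f-f_0|\le Cp^9M$.

Concavity bounds derivatives by difference quotients. Taking the step to be $p^4$, we find for $\nu\le1$
\beq\label{eos}
|n_b-n_b^0(\nu)|\le Cp^3M,\quad|n_f-n_f^0(\mu)|\le Cp^3M.
\eeq
The first bound holds for all $\mu$. The second holds when $\mu$ is at least $1/4$ away from each of $1,\dots,k$. These errors are much smaller than the margin $pm/8$ left by Eq.~(\ref{window}).

Concavity also makes $n_f$ nondecreasing in $\mu$ at fixed $\nu$, and $n_b$ nondecreasing in $\nu$ at fixed $\mu$. Equations~(\ref{window}), (\ref{values}) and (\ref{eos}) therefore imply that, along the sweep,
\begin{align}\label{sweep}
&\nu<1\ \text{ and }\ \mu<k+\tfrac34&&\text{always},\nonumber\\
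&\nu<-p^3&&\text{if }\mu\ge\tfrac12,\nonumber\\
&\nu>p^3&&\text{if }\mu\le-1.
\end{align}
For example, $\mu\ge1/2$ and $\nu\ge-p^3$ would give a density of at least $2M-pm/4-O(p^2M)>n$.

\subsection{BCS and BEC limits}

a. \textit{BCS limit.} As $\varepsilon\to+\infty$, Eq.~(\ref{sweep}) forces $\nu\to-\infty$. Then $n_b\le Cp^3M$, and so $k+1/4<\mu<k+3/4$.

A cube of radius $\ell$ contains only typical sites with probability at least $1-27\ell^3p\ge1-\ell^{-20}$. In such a cube the atomic levels lie within $7t$ of integers, and the molecular levels exceed $-5t$. The gap conditions of Proposition~\ref{weak} hold with $\gamma=p^3/2$. Since $t\ll\gamma$, expansion in the hopping gives $|G|\le e^{-|x-y|}$. Moreover $g\sqrt M$ and $U$ are below $\gamma\ell^{-4}$, and we may take $K=M^2$. By Propositions~\ref{weak} and~\ref{crit}, the gas is an insulator.

b. \textit{BEC limit.} As $\varepsilon\to-\infty$, Eq.~(\ref{sweep}) forces $\mu\to-\infty$, and hence $p^3<\nu<1$. Use Eq.~(\ref{trial}) with $m'=0$ and $z^2=p^3/8U$. At a typical site its right-hand side is at most $-cp^5M$, and $p^5\gg t$. Since $p=M^{-o(1)}$, Proposition~\ref{dense} applies with $Q=M$. The gas is a superfluid.

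\subsection{Intermediate regime}

The sweep is a closed set, and its sections at fixed $\varepsilon$ are nonempty, locally bounded intervals. It therefore has the intermediate value property. Put $\Delta=\lambda^2\sqrt p$. As $\varepsilon$ decreases, $\mu$ takes in succession the values
\beq\label{list}
k-\Delta,\ \ k-\tfrac12,\ \ k-1-\Delta,\ \dots,\ 1-\Delta,\ \ \tfrac12.
\eeq
No two of these share a detuning, since by Eq.~(\ref{eos}) their densities would then differ by at least $cpm$.

a. \textit{Chemical potential in a tail, $\mu=j-1/2$.} Here $\nu<-p^3$ by Eq.~(\ref{sweep}). The argument given for the BCS limit applies unchanged, and the gas is an insulator.

b. \textit{Chemical potential at a band, $\mu=j-\Delta$.} We first show that $\nu>-3$. For $j<k$, the alternative $\nu\le-3$ gives a density of at most $n_f^0(k-1/2)+Cp^3M<n$.

For $j=k$, suppose that $\nu\le-5/2$. Let $h_x$ be the mean number of empty atomic states at $x$, with spatial average $h=2M-n_f$. For $A=\sum_aA_{xa}$, the Cauchy-Schwarz inequality gives
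\[
\langle A^\dagger A\rangle\le\langle AA^\dagger\rangle+M\le M(h_x+1).
\]
The terms of $H$ containing molecules thus contribute at least
\[
n_b/3-2g\sqrt{n_bM(h+1)}\ge-3\lambda^2(h+1)
\]
per site. Each top-band atom on a typical site costs at least $\Delta-t$ relative to $E_x$. Since $f\le\E E_x$,
\[
(\Delta-t)(2m-h-2pm)\le6tM+3\lambda^2(h+1).
\]
It follows that $h\ge c\sqrt p\,m\gg pm$, and the density is again below $n$. The same estimate holds at nearby $\mu$.

We conclude that $-3<\nu<0$. Now use Eq.~(\ref{trial}) with $m'=m$, $\Delta'=2\Delta$ and $z=gm/8$. At a typical site its right-hand side is at most $-(1-o(1))\lambda^2M/16k^2$. Since $\lambda^2\gg t$, Proposition~\ref{dense} applies, and the gas is a superfluid.

\subsection{Phase diagram and nature of the insulators}

The two limits and the $2k$ points of Eq.~(\ref{list}) give the alternating sequence. This proves Theorem~\ref{main}.

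The mechanism can be read off from the proof. When $\mu$ lies at a band, pairing puts molecules on almost every site, and their phases lock. When the band has emptied, the molecules retreat to the rare wells and coherence is lost. In each of these intermediate insulators, $\mu$ lies inside the atomic spectrum and the molecules hold a finite fraction of the gas, as in the picture of Ref.~\cite{sg}. The density ranges over an interval, so commensurability plays no role. At the end of the sweep the atoms left in the lowest tail also bind. The wells then overflow, and superfluidity returns once more.

\section{Box disorder with one orbital}

Now let $M=1$ and $e_1=0$, with $v_x$ uniform on $[-W/2,W/2]$. Fix $t,W>0$. The molecular spectrum begins at $E_b=-W-3t$.

\subsection{Role of the Lifshitz tail}

Put $\delta=1/\ln\ell$. The integrated density of states at $E_b+2\delta$ is $\exp(-\delta^{-3/2+o(1)})$~\cite{kirsch}. A cube of radius $\ell$ has a molecular level below this energy with probability at most $C\ell^3$ times that quantity, which is $o(\ell^{-20})$. If it has no such level and $\nu\le E_b+\delta$, then conjugating the molecular Hamiltonian by an exponential weight gives
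\beq\label{Gb}
|G(x,y;\tau)|\le e^{-c\sqrt\delta|x-y|-\delta|\tau|/2}.
\eeq

The tail can nevertheless store many molecules. Consider blocks of side $C\delta^{-1/2}$ in which $2v_x\le-W+\delta/4$ throughout. Their density is at least $\exp[-C\delta^{-3/2}\ln(1/\delta)]$, and each supports an orbital of mean energy at most $E_b+\delta/2$. For $U\ll\delta$, fill each such orbital with a coherent state of mean number $\delta/8U$, and leave the atoms in their free ground state. Comparing energies at $\nu=E_b+\delta$, we obtain for small $\delta$
\beq\label{store}
\delta n_b+2g\sqrt{n_b}\ge U^{-1}\exp(-\delta^{-7/4}).
\eeq
By monotonicity this also holds at larger $\nu$.

\subsection{Approach to the mobility edge}

Let $h_B$ be the one-atom Hamiltonian in $B$. Define $\xi(\mu)$ as the least $\xi\ge1$ such that
\beq\label{fm}
\E\big|(h_B-\mu-i\eta)^{-1}(x,y)\big|^{1/2}\le\xi e^{-|x-y|/\xi}
\eeq
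for all cubes, all sites and all real $\eta\ne0$. Finiteness of $\xi$ is the fractional-moment criterion for localization~\cite{am}.

\begin{theorem}\label{edge}
Fix $n$ and put $\kappa=1/250$. Let $g$ be sufficiently small, and let $\exp(-g^{-\kappa})\le U\le\exp(-\ln^2g)$. Then the gas at density $n$ is an insulator at every detuning for which $\xi(\mu)\le g^{-\kappa}$.
\end{theorem}

To prove this, take $\ell=\lfloor g^{-1/30}\rfloor$ and $\gamma=\ell^{-25}$. Since $U\le\exp(-\delta^{-2})$, Eq.~(\ref{store}) shows that $\nu<E_b+\delta$. Thus Eq.~(\ref{Gb}) is available. By Wegner's estimate~\cite{kirsch}, an atomic level lies within $\gamma$ of $\mu$ with probability at most $C\ell^3\gamma=o(\ell^{-20})$.

The atomic propagator is the Fourier transform in $\eta$ of the resolvent $R$ in Eq.~(\ref{fm}). For $|\eta|\le20t$ use $|R|\le|\eta|^{-1/2}|R|^{1/2}$, and for larger $|\eta|$ expand in $t$. This gives $\E\sup_\tau|G|\le C\xi e^{-|x-y|/\xi}$ for $x\ne y$. Since $\xi\le\ell^{1/8}$, Markov's inequality yields Eq.~(\ref{G}) except with probability $C\ell^7\exp(-\ell^{1/8})$. Finally, $g,U\le\gamma\ell^{-4}$ and $\ln K\le\ell^{1/4}$. Propositions~\ref{weak} and~\ref{crit} complete the proof.

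Here $U$ is the smallest scale, as in Ref.~\cite{sg}. If $\xi$ diverges as a power at the mobility edge, the theorem confines any superfluid on the localized side to a window whose width is a power of $g$. A power law is also what the theory of fractal pairing predicts~\cite{fractal}. We have not optimized $\kappa$.

\subsection{A broad resonance}

\begin{theorem}\label{lobe}
Let $n=g^2=Q$ and $U=Q^{-1}e^{-\sqrt{\ln Q}}$, with $Q$ sufficiently large. Then the gas is a superfluid at $\varepsilon=0$ and an insulator for all sufficiently large $|\varepsilon|$.
\end{theorem}

Take $\ell=\lceil(\ln Q)^5\rceil$ and $K=Q^2$. Equation~(\ref{store}) would give $n_b\gg Q$, so $\nu<E_b+\delta$. Comparison with the state without molecules gives $(E_b-\nu)n_b\le2g\sqrt{n_b}$. Since $n_b\ge Q/4$, we have $\nu\ge E_b-4$.

At $\varepsilon=0$ the value $\mu=\nu/2$ is therefore bounded. Equation~(\ref{trial}), with $m'=1$ and $z=cg$, shows that every site is active with $D=cQ$. Proposition~\ref{dense} gives superfluidity.

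As $|\varepsilon|\to\infty$ at fixed $Q$, we have $|\mu|\to\infty$. In a cube of radius $\ell$, every atomic excitation then costs $|\mu|-O(1)$. The conversion term is bounded on the finitely many low-lying sectors [Eq.~(\ref{Nstar})]. For cubes obeying Eq.~(\ref{Gb}), the charge gap thus stays positive, and $\Y$ tends uniformly to its value for the molecules alone. That value is at most $C\delta^{-3}e^{-c\sqrt\delta\ell}\ll e^{-\sqrt\ell}$. Proposition~\ref{crit} completes the proof.

\section{Discussion}

We have shown that reentrant superfluidity across the BEC-BCS crossover survives all quantum fluctuations and rare-region effects in a short-range, three-dimensional model. The number of transitions in a sweep has no universal bound. The insulator formed from localized atoms and trapped molecules is stable at nonzero coupling, including in the one-orbital model.

The results have definite limits. Theorem~\ref{main} requires a very large orbital number and a narrow window of density, so it does not supply experimental parameters. Its reentrance comes from band crossings and from the overflow of wells. Reference~\cite{sg} proposed a different cause, a shrinking energy denominator just below the mobility edge at $M=1$. Theorem~\ref{edge} restricts where such a lobe can lie, but does not decide whether it exists. Theorem~\ref{lobe} concerns a gas that is mostly molecular at every detuning. We have identified the phases by their pair correlations, and have not addressed transport or critical behavior.

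\appendix

\section{The insulating criterion}\label{appA}

\subsection{Charge gap}

Let $E_f$ be the free atomic ground energy in a cube $B$. The ground energy of $H$ is at most $E_f$. Since $\pm(b_x^\dagger A_{xa}+\mathrm{h.c.})\le n_x+1$,
\[
H\ge E_f+UN_b^2/|B|-CK^2(N_b+|B|).
\]
For cubes of radius at most $L$, every sector within unit energy of the ground state thus has
\beq\label{Nstar}
N+2\le N_*=(KL)^C.
\eeq
If the charge gap is $\gamma_B$, then $P_B\le N_*e^{-\gamma_B|\tau|}$.

Shifting all $v_x$ by $s$ adds $sN$ to $H$, and changes the law of the disorder by at most $K|B|s$ in total variation. Two given sectors have ground energies within $\gamma$ of each other only for $s$ in an interval of length at most $2\gamma$. Averaging over $0\le s\le s_0\le1$ gives
\[
\Pr(\gamma_B<\gamma)\le K|B|s_0+CN_*^2\gamma/s_0.
\]
Consequently, except with probability $L^{-30}$,
\beq\label{wegner}
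\gamma_B\ge(KL)^{-C},\qquad\Y(B)\le(KL)^C.
\eeq

\subsection{Stable polynomials}

Call a polynomial \textit{stable} if it is identically zero or has no zero when all its variables have positive real part. Stability is preserved by products, by limits, and by setting a variable to zero. It is preserved by $q(z)\mapsto zq(1/z)$ in a variable of degree one. It is also preserved by applying $q(\partial)$ when $q$ is stable, even if $q$ depends stably on further variables~\cite{liebsokal}. This covers $1+s\partial$ and, for $a\ge0$, both $1+a\partial\partial'$ and $e^{a\partial\partial'}$.

Let $q=\sum_Sq_Sz^S$ be stable and affine in each of $z_0,\dots,z_r$, with $r$ odd. Suppose that $q_S\ge0$, that $q_\emptyset>0$, and that only even $|S|$ occur. Write $q^{0j}$ for the coefficient of the complement of $\{0,j\}$. Then for any $\omega_j>0$,
\beq\label{exchange}
q_\emptyset q_{\rm all}\le\Big(\sum_j\omega_j\Big)\sum_j\frac{q_{0j}q^{0j}}{\omega_j},
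\eeq
where both sums run over the $j$ with $q_{0j}>0$. This is a form of the exchange inequality of Ref.~\cite{anari}.

For a proof, put $z_j=u_jz$ with $u_j>0$, and write $q=q_e(z)+z_0q_o(z)$. Stability implies that $F=q_o/q_e$ has nonnegative real part when $\operatorname{Re}z>0$. By the Herglotz representation, $F'(0)\ge\lim_{z\to+\infty}F(z)/z$. This reads
\[
q_\emptyset q_{\rm all}\le\Big(\sum_{j=1}^ru_jq_{0j}\Big)\Big(\sum_{j=1}^rq^{0j}/u_j\Big).
\]
Choose $u_j=\omega_j/q_{0j}$, and let $u_j\to\infty$ if $q_{0j}=0$.

We next represent Eq.~(\ref{H}) by a stable polynomial. Discretize imaginary time with step $\theta$. For one spin species, let $\mathsf D$ be the real space-time matrix of the free Grassmann action. Creating an atom at a point deletes a row of $\mathsf D$, and annihilating one deletes a column. Pair insertions act identically on the two spins, so their weights are squared minors (compare Ref.~\cite{lieb}). The generating polynomial is
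\beq
\sum_{|I|=|J|}z^I\bar z^J(\det\mathsf D_{I^cJ^c})^2=
\det\begin{pmatrix}\operatorname{diag}z&\mathsf D\\-\mathsf D^T&\operatorname{diag}\bar z\end{pmatrix},
\eeq
where $z,\bar z$ are independent variables. It is stable, because the matrix on the right has a positive definite Hermitian part when $\operatorname{Re}z,\operatorname{Re}\bar z>0$.

Give each molecular space-time point the factor
\[
\sum_{n\ge0}e^{-\theta[Un^2+(2v_x-\nu)n]}\frac{(y\bar y)^n}{n!}=\prod_i(1+\rho_iy\bar y),
\]
where $y$ and $\bar y$ count incoming and outgoing lines. Here $\rho_i>0$ by Laguerre's theorem: for $0<a<1$, the function $\sum_na^{n^2}\zeta^n/n!$ has order zero and only negative zeros~\cite{polya}. Each finite partial product is stable.

Join consecutive time slices by operators $e^{a\partial\partial'}$, and then set all variables to zero. The weight $a$ is $1$ for a molecule at rest, $t\theta/2$ for a hop, and $g\theta$ for a conversion. The result is a Trotter approximation to $Z=\operatorname{Tr}e^{-\beta H}$. An extra factor $1+s\partial$ inserts a mode with source $s$. The resulting polynomial in the sources is stable and has nonnegative coefficients.

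\subsection{Cutting out a cube}

Let $\Lambda$ have radius $L$, and write $\bar P=\sup_\tau P_\Lambda$. Let $B\subset\Lambda$ be a cube with positive charge gap. For $X$ at its center and $Y$ outside it, we claim that
\beq\label{SL}
\bar P(X,Y)\le(KL)^C\,\Y(B)\max_{X'}\bar P(X',Y)+e^{-L},
\eeq
where $X'$ runs over the modes adjacent to $B$.

Route each directed atomic hop across $\partial B$, at each time, through an auxiliary index $i$. That is, replace its entry in $\mathsf D$ by
\[
\mathsf D_{ii}=1,\qquad\mathsf D_{i,\rm tail}=-1,\qquad\mathsf D_{{\rm head},i}=-t\theta.
\]
Keeping row and column $i$ reproduces the hop, and deleting both removes it. We retain the two variables of each such index and invert them.

For the molecules, fix the set $\mathcal H$ of space-time hops across $\partial B$. Multiple use of one hop is negligible as $\theta\to0$. Remove all the crossing molecular links, and put a source at each end of each hop in $\mathcal H$. Add sources for $X^\dagger$ and $Y$, and let the first be $z_0$.

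The polynomial so obtained is even, by conservation of $N$, so Eq.~(\ref{exchange}) applies. Its coefficient $q_\emptyset$ is the partition function with $B$ decoupled. Its coefficient $q_{\rm all}=Z(X,Y;\mathcal H)$ is the full weight with both insertions and with crossings $\mathcal H$, apart from the factor $(t\theta/2)^{|\mathcal H|}$.

Conservation of $N$ inside $B$ makes $q_{0j}$ vanish unless $j$ annihilates a pair in $B$. There are two cases. In each, $X_j$ and $X_j'$ denote the modes at the tail and head of a hop leaving $B$ at time $\tau_j$, and $q_{0j}/q_\emptyset=P_B(X,X_j;\tau_j)$. Put $\omega(\tau)=1/(1+\tau^2)$.

(i) If $j$ is the tail of a hop in $\mathcal H$, then $q^{0j}=Z(X_j',Y;\mathcal H\setminus j)$. We choose $\omega_j=\omega(\tau_j)$.

(ii) If $j$ is an auxiliary row, expansion along the matching column gives $q^{0j}=(t\theta)^2Z(X'_j,Y;\mathcal H)$. We choose $\omega_j=t\theta\,\omega(\tau_j)$.

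Multiply Eq.~(\ref{exchange}) by $(t\theta/2)^{|\mathcal H|}/(q_\emptyset Z)$, and sum over the $\mathcal H$ with $\sum_{j\in\mathcal H}\omega(\tau_j)\le R$. The first factor on the right is at most $R+CtML^2$. In the second, each term carries one power of $\theta$, and positivity lets us drop the restriction on $\mathcal H$. Let $\theta\to0$ and then $\beta\to\infty$; the charge gap of $B$ gives dominated convergence. These $\mathcal H$ contribute at most
\[
(R+CtML^2)\,CtML^2\,\Y(B)\max_{X'}\bar P(X',Y).
\]

The other $\mathcal H$ contribute at most $e^{-R}$ times the same correlation with each crossing molecular hop weighted by $e^{\omega(\tau)}$, still normalized by $Z$. This weight is a perturbation of $H$ whose time-integrated norm on the relevant sectors is at most $CtN_*$. Its Dyson series bounds the contribution by $N_*e^{-R+CtN_*}$. Taking $R=(KL)^C$ proves Eq.~(\ref{SL}).

\subsection{Proof of Proposition~\ref{crit}}

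Assume the hypothesis at radius $\ell$, and let $\ell^{6/5}\le L\le\ell^{3/2}$. Disjoint cubes are independent. The probability that $\Lambda_L$ contains two disjoint $\ell$-cubes that are not good is thus at most $CL^6\ell^{-40}\le L^{-20}/2$.

Outside this event, one of the shells $\big||y|-r\big|\le L/8$, with $r=\lfloor L/3\rfloor$ or $\lfloor2L/3\rfloor$, contains only centers of good cubes. We also impose Eq.~(\ref{wegner}) on $\Lambda_L$ and on both cubes $\Lambda_r$.

Let $X$ be at the center of $\Lambda_L$ and $Y$ on its surface. Apply Eq.~(\ref{SL}) once with $B=\Lambda_r$, at a cost $(KL)^C$. Then apply it $\lfloor L/10\ell\rfloor$ times with $\ell$-cubes. Their centers stay in the shell, so each step gains a factor $e^{-\sqrt\ell/2}$. Hence
\[
\bar P(X,Y)\le\exp(-cL^{7/12}).
\]
Since $P\le(\bar PN_*)^{1/2}e^{-\gamma_{\Lambda_L}|\tau|/2}$, the cube $\Lambda_L$ is good. The hypothesis thus holds at radius $L$, and by induction at every larger radius.

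For Eq.~(\ref{ins}), repeat the argument about each site of $\Lambda_{L/10}$, with the shells and the number of steps scaled by $\delta$. The total failure probability is at most $L^{-20}+CL^{-27}$.

\subsection{Proof of Proposition~\ref{weak}}

Let $\N$ count the molecules, together with the atomic particles and holes relative to the free Fermi sea. Split each $c$ into a particle annihilator and a hole creator. A term of $\sum_aA_{xa}$ that contains an annihilator $d_a$ maps a vector $\phi$ to one of norm at most
\[
\sum_a\|d_a\phi\|\le\sqrt M\,\|\N^{1/2}\phi\|.
\]
The remaining term is the adjoint of such a term.

Let $V$ be the conversion term plus $U\sum_xn_x^2\,\mathbf 1(N_b\le\ell)$, and put $H_0=H-V$. Then
\[
\|V(\N+1)^{-1}\|\le Cg\sqrt M\ell^3+U\ell\le C\gamma/\ell.
\]
The operator $H_0$ commutes with $\N$ and exceeds its ground energy by at least $\gamma\N$. So the ground eigenvalue of $H_0$ continues to a simple isolated eigenvalue $E$ of $H_0+\zeta V$ for $|\zeta|\le2$. At $\zeta=1$ the gap is at least $\gamma/2$.

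The integral defining $\Y$ is a sum of matrix elements of $(H-E)^{-1}+2(H-E)^{-3}$ in the neighboring sectors. It is thus analytic in $\zeta$, and bounded by $CM\ell^3\gamma^{-3}$ on $|\zeta|\le2$. At $\zeta=1$, its Taylor terms of order $r>\ell^{3/5}$ sum to at most $\exp(-c\ell^{3/5})$.

Lower orders never reach $N_b>\ell$, so they are the usual sums of connected Feynman diagrams. Bound each line by the geometric mean of Eq.~(\ref{G}) and $e^{-\gamma|\tau|}$, and integrate the times along a spanning tree. The number of labeled diagrams, the prefactors and the time integrals together cost at most $\exp[C(r+1)\ell^{1/4}]$. A chain of lines from the center to the surface supplies $\exp(-\ell^{7/8}/2)$. Since $3/5+1/4<7/8$, we obtain $\Y(B)\le e^{-\sqrt\ell}$.

\section{The superfluid criterion}\label{appB}

Throughout this Appendix, $o(1)$ refers to $Q\to\infty$ and is uniform in the volume. Put
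\[
T=Q^{-4/5},\qquad n_0=Q^{9/10},\qquad J=Q^{1/20}.
\]

\subsection{World lines}

Expand $Z$ in the molecular hopping and in $g$, in continuous time. As in Appendix~\ref{appA}, the atomic trace is a square, and it depends only on the conversion events. This gives a probability measure on molecular world lines. We take $\beta$ large at fixed $L$, and let $\E$ include the average over world lines.

Condition on the disorder, on all conversions, and on the world lines outside the time slab $(-T,T)$. The occupation vector at time zero then has a law $\pi(\mathbf n)\propto\psi_-(\mathbf n)\psi_+(\mathbf n)$, where $\psi_\mp\ge0$ are the weights of the two halves of the slab.

Let $\mathbf 1_x$ denote one molecule at $x$. Inserting $b_y^\dagger b_x$ pairs $\psi_-(\mathbf n+\mathbf 1_x)$ with $\psi_+(\mathbf n+\mathbf 1_y)$, and leaves the atomic weight unchanged. Average this insertion with its adjoint, and bound the arithmetic mean by the geometric mean. With $\pi_x(\mathbf n)=\pi(\mathbf n+\mathbf 1_x)$, the result is
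\beq\label{overlap}
\E\langle b_x^\dagger b_y\rangle\ge\E\sum_{\mathbf n}\sqrt{(n_x+1)(n_y+1)\pi_x\pi_y}.
\eeq
Let $d(x,y)$ be the mean total variation distance between $\pi_x$ and $\pi_y$. It obeys the triangle inequality. We will show that $d(x,y)=o(1)$ and that $\Pr[n_x(0)<n_0/2]=o(1)$. The right side of Eq.~(\ref{overlap}) is then at least $(1-o(1))n_0/2$, which proves Proposition~\ref{dense}.

\subsection{Bad sites are sparse}

Call $x$ \textit{regular} if at most $Q^{3/10}$ hops and conversions touch it in the slab, and $n_0\le n_x(-T)\le Q^{11/10}$.

Replacing $H$ by another Hamiltonian $H'$ in the slab multiplies each weight by some factor $e^F$. If $E_0,E_0'$ are the two ground energies, then as $\beta\to\infty$
\beq\label{tilt}
\ln\langle e^F\rangle\le2T(E_0-E_0')\le2T\langle H-H'\rangle'.
\eeq
The prime refers to a ground state $\psi'$ of $H'$. For a set $S$ of sites we use three choices:

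(1) multiply all molecular hopping and conversion amplitudes that touch $S$ by $e$;

(2) subtract $\sum_{x\in S}n_x$;

(3) subtract $n_0\sum_{x\in S}\chi_x$, where $\chi_x=\mathbf 1(n_x\le2n_0)$.

In each case, apply $\langle b_x^\dagger[H',b_x]\rangle'\ge0$ at the site where $\bar n=\langle n_x\rangle'$ is largest. The term from $\chi_x$ is nonpositive, so
\[
2U\bar n^2\le Q^{o(1)}\bar n+3gM\sqrt{\bar n}.
\]
Thus $\bar n\le Q^{1+o(1)}$. For choices (1) and (2), the right side of Eq.~(\ref{tilt}) is therefore at most $|S|Q^{1/5+o(1)}$.

If every site of $S$ has too many events, choice (1) gives $F\ge|S|Q^{3/10}/2$. If none has too many events but each has too many molecules, choice (2) gives the same bound. By Markov's inequality, both events have probability at most $\exp(-c|S|Q^{3/10})$.

For choice (3), let $S$ consist of active sites. We claim that $\langle\chi_x\rangle'=o(1)$ for $x\in S$. Let $u(n)$ fall linearly from $1$ at $2n_0$ to $0$ at $3n_0$, and be constant elsewhere. Put $\phi=u(n_x)\psi'$. Then
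\[
\langle\phi,(H'-E_0')\phi\rangle=\tfrac12\langle[u,[H',u]]\rangle'\le Q^{1+o(1)}/n_0^2.
\]
In $|\phi\rangle\langle\phi|$, replace the state of site $x$ by a ground state of $H_x$ with definite $N$. Before the replacement, the terms of $H'$ involving $x$ had expectation at least
\[
(E_x-12tM)\|\phi\|^2-Q^{19/20+o(1)}.
\]
Here we used $n_x\le3n_0$ in $\phi$ and the bound on $\bar n$. Afterwards the hopping terms at $x$ vanish, and the expectation is at most $(E_x-12tM-D)\|\phi\|^2$. Since $H'\ge E_0'$, we find $D\|\phi\|^2\le Q^{19/20+o(1)}$, which proves the claim.

If every site of $S$ has too few molecules and not too many events, then $F=2Tn_0|S|$. By Eq.~(\ref{tilt}) this has probability at most $\exp(-|S|Q^{1/10})$.

Call an edge \textit{sparse} if its ends are regular and it carries fewer than $J$ hops in the slab. Insert two opposite hops on such an edge, at arbitrary times in the slab. This multiplies the weight density by at least $ct^2n_0^2$, and each new configuration arises in at most $(J+2)^2$ ways. Hence $r$ given edges without common ends are all sparse with probability at most
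\[
(CJ/Ttn_0)^{2r}=\big(Q^{-1/10+o(1)}\big)^r.
\]

Next condition also on the number of hops along each directed edge. Regularity and sparseness are then determined. The density of the hop times is proportional to $\prod_xw_x$. Here $w_x$ contains the square-root matrix elements and the on-site action at $x$, and depends only on hops that touch $x$.

At a regular site, changing the hop times changes $n_x$ by $O(Q^{3/10})$. It therefore changes $\ln w_x$ by at most
\[
CQ^{6/10}/n_0+CTQ^{3/10}(1+UQ^{11/10})=o(1).
\]
Following Ref.~\cite{es}, \textit{mark} each regular site independently with probability $1-(\min w_x)/w_x=o(1)$.

Call a site \textit{bad} if it is irregular, marked, or an end of a sparse edge. In any set of bad sites, a fixed fraction are inactive or fail for one common reason. Any set of edges contains a fixed fraction without common ends. Summing over these subsets, we obtain
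\beq\label{peierls}
\Pr(\text{all sites of }S\text{ are bad})\le\alpha^{|S|},\qquad\alpha=o(1).
\eeq
In particular $\Pr[n_x(0)<n_0/2]\le\alpha$.

Finally, condition on the marks and on the times of all hops that touch bad sites. Each remaining $w_x$ has been replaced by the constant $\min w_x$. The remaining hop times are thus \textit{independent and uniform}. On a remaining edge with $r\ge J$ hops, the net flow before time zero is a constant plus a binomial variable $\mathrm{Bin}(r,1/2)$.

\subsection{Moving one molecule}

Let $\Gamma$ be a self-avoiding path from $x$ to $y$ through sites that are not bad. On its edges, oriented along $\Gamma$, replace $\mathrm{Bin}(r,1/2)$ either everywhere by $\mathrm{Bin}(r-1,1/2)$ or everywhere by $1+\mathrm{Bin}(r-1,1/2)$. The two resulting laws of $\mathbf n$ differ exactly by the shift $\mathbf 1_y-\mathbf 1_x$.

On one edge, at the value $j$, the two likelihood ratios are $2(r-j)/r$ and $2j/r$. Each has mean $1$, and a product of two of them has mean $1\pm1/r$. Now choose $\Gamma$ at random, and let $\Gamma'$ be a conditionally independent copy. Each of the two mixtures has a $\chi^2$ divergence from the original law of at most $\E_{\Gamma,\Gamma'}(1+1/J)^{|\Gamma\cap\Gamma'|}-1$. Total variation is convex and is bounded by half the square root of this divergence. Hence
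\beq\label{chi}
d(x,y)\le\Pr(\text{no path})+\big[\E(1+1/J)^{|\Gamma\cap\Gamma'|}-1\big]^{1/2},
\eeq
where the intersection is taken to be empty if no path is supplied. For neighbors $x,y$, the single edge gives $d=o(1)$. By the triangle inequality, it remains to treat even displacements along an axis, say $y=x+2s\hat e_1$.

There is a law on infinite paths in $\mathbb Z^3$, with steps $\hat e_1,\hat e_2,\hat e_3$, such that two independent paths share $j$ or more edges with probability at most $Ce^{-cj}$~\cite{bpp}. Take the first $s$ steps of such a path from $x$, and insert an $\hat e_1$ step after each $\hat e_2$ or $\hat e_3$ step. Append the mirror image in the plane midway between $x$ and $y$. This gives a path $\Gamma_0$ from $x$ to $y$. For two independent copies,
\beq\label{eit}
\sup_s\E\exp\Big(a\sum_{z\in\Gamma_0,\,z'\in\Gamma_0'}e^{-|z-z'|}\Big)\to1\quad(a\to0).
\eeq

To see this, let $I_i,I_i'$ be the sets of starting points of the $\hat e_i$ steps of the two original paths. The sum in Eq.~(\ref{eit}) is at most $C\sum_{u,i,j}e^{-c|u|}|I_i\cap(I_j'+u)|$. Jensen's inequality reduces the problem to a single term. For independent random sets,
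\[
\E e^{a|I\cap I'|}=\sum_S(e^a-1)^{|S|}\Pr(S\subset I)\Pr(S\subset I').
\]
The Cauchy-Schwarz inequality thus reduces it further to $u=0$ and $i=j$. There the exponential tail applies, and Eq.~(\ref{eit}) follows.

We now divert $\Gamma_0$ around the bad sites. Group them into clusters by joining sites at distance one. By Eq.~(\ref{peierls}) and the usual count of connected sets, with probability $1-o(1)$ for large $L$, no cluster contains or encloses $x$ or $y$, and none has more than $L/10$ sites.

The sites at distance one from a cluster that can be reached from infinity without crossing it form a nearest-neighbor connected set~\cite{timar}. None of them is bad. We use them to bypass each cluster that $\Gamma_0$ meets, and then erase loops. This defines $\Gamma$.

To count intersections, group the bad sites into components by joining sites at distance at most two. The unit neighborhoods of these components are disjoint. Hence
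\[
|\Gamma\cap\Gamma'|\le|\Gamma_0\cap\Gamma_0'|+27\sum_S|S|,
\]
where we count sites, and $S$ runs over the components whose neighborhood meets both $\Gamma_0$ and $\Gamma_0'$.

Use $(1+1/J)^{27}\le2$, and sum Eq.~(\ref{peierls}) over all families of disjoint candidates $S$. At fixed $\Gamma_0,\Gamma_0'$, the components contribute a factor of at most $\exp\sum_S(2\alpha)^{|S|}$ to the expectation in Eq.~(\ref{chi}). A candidate near both $z$ and $z'$ has at least $|z-z'|/2$ sites, and there are at most $C^j$ candidates of size $j$ near $z$. The expectation in Eq.~(\ref{chi}) is therefore bounded by that in Eq.~(\ref{eit}), with $a=o(1)$. Thus $d(x,y)=o(1)$ uniformly in $x,y\in\Lambda_{L/10}$, as required.

\begin{thebibliography}{99}
\bibitem{malee} M. Ma and P. A. Lee, Phys. Rev. B \textbf{32}, 5658 (1985).
\bibitem{fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
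\bibitem{shklovskii} B. I. Shklovskii, arXiv:0710.3158.
\bibitem{orso} G. Orso, arXiv:0709.2621; L. Han and C. A. R. S\'a de Melo, arXiv:1012.2293.
\bibitem{fractal} M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov, and E. Cuevas, Ann. Phys. \textbf{325}, 1390 (2010); I. S. Burmistrov, I. V. Gornyi, and A. D. Mirlin, arXiv:1102.3323.
\bibitem{fan} B. Fan and A. M. Garc\'ia-Garc\'ia, arXiv:2008.00503.
\bibitem{shen} Z. Shen, L. Radzihovsky, and V. Gurarie, arXiv:1208.1300.
\bibitem{sg} S. Gopalakrishnan, arXiv:1212.0547.
\bibitem{simon} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980); E. H. Lieb, \textit{ibid.} \textbf{77}, 127 (1980).
\bibitem{msa} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{88}, 151 (1983); H. von Dreifus and A. Klein, \textit{ibid.} \textbf{124}, 285 (1989).
\bibitem{anari} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, and T. D. Vuong, arXiv:2004.07220.
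\bibitem{rayudu} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.
\bibitem{bpp} I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. \textbf{26}, 1198 (1998), Theorem 1.3.
\bibitem{gs} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. \textbf{1}, 227 (2018); C. Garban and T. Spencer, arXiv:2109.01617.
\bibitem{openai} OpenAI, \textit{Ground-state condensation in the dilute hard-sphere gas}, preprint (2026), github.com/openai/math.
\bibitem{gurarie} V. Gurarie and L. Radzihovsky, Ann. Phys. \textbf{322}, 2 (2007).
\bibitem{largeN} P. Nikoli\'c and S. Sachdev, Phys. Rev. A \textbf{75}, 033608 (2007); M. Y. Veillette, D. E. Sheehy, and L. Radzihovsky, \textit{ibid.} \textbf{75}, 043614 (2007).
\bibitem{kirsch} W. Kirsch, \textit{An invitation to random Schr\"odinger operators}, arXiv:0709.3707.
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993); M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).
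\bibitem{liebsokal} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. \textbf{80}, 153 (1981), Proposition 2.2.
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{polya} G. P\'olya and I. Schur, J. Reine Angew. Math. \textbf{144}, 89 (1914).
\bibitem{es} R. G. Edwards and A. D. Sokal, Phys. Rev. D \textbf{38}, 2009 (1988).
\bibitem{timar} \'A. Tim\'ar, arXiv:0711.1713, Theorem 4; the lattice case is due to H. Kesten.
\end{thebibliography}

\end{document}
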